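\documentclass[12pt,amsmath,amssymb,prd,onecolumn]{revtex4-2}

\newcommand{\eq}[1]{Eq.~\eqref{eq:#1}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ez}{\mathbf{e}_z}
\newcommand{\bsig}{\boldsymbol{\sigma}}

\begin{document}

\title{Electron thermalization under linear acceleration in QED: equilibrium, transport coefficients and spin relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An electron accelerated by a constant electric field is both heated and damped in the transverse plane by its own radiation. Classically the two effects balance at the Unruh temperature $T_a=a/2\pi$, while a previous QED evaluation found that the balance fails as $a/m$ grows. We build the master equation for transverse momentum and spin from the exact one-photon amplitudes, working at leading order in $\alpha$ and neglecting pair creation. For every $a/m$ we prove that its solutions relax exponentially to the unpolarized Maxwell distribution at $T_a$, so that $\langle p_\perp^2\rangle=2mT_a$ has no correction at any power of $a/m$. We obtain the momentum diffusion $\kappa$, the damping time $\tau_D$ and the spatial diffusion constant $D$ in closed form through second order. In particular $\tau_D=(3m/2\alpha a^2)[1+(4\pi/5-1/2\pi)a/m+\dots]$ and $\kappa\tau_D=2mT_a[1+(a/\pi m)^2+\dots]$. The first correction to $D$ is positive, opposite to the earlier estimate. In weak fields the anomalous magnetic moment makes transverse polarization decay at the rate $\sqrt2/\tau_D$, which exceeds the rate on a fixed trajectory by a factor of order $m/a$. Reaching equilibrium requires a gain in rapidity of about $3m/2\alpha a$, far beyond any linear accelerator.
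\end{abstract}

\maketitle

\section{Introduction}

A detector with constant proper acceleration $a$ responds to the Minkowski vacuum as it would to a heat bath at the temperature \cite{Davies,Unruh,Crispino}
\begin{align}
T_a=\frac{a}{2\pi},
\end{align}
in units with $\hbar=c=1$. The electron is the natural candidate for such a detector, because it is the particle most easily accelerated. Bell and Leinaas used its spin and found, on a prescribed linear trajectory, a relaxation rate of order $\alpha a^3/m^2$ \cite{BellLeinaas,Leinaas}.

The momentum transverse to the acceleration offers a second thermometer \cite{ChenTajima,JohnsonHu}. By linearizing the stochastic Lorentz-Abraham-Dirac equation, Iso, Yamamoto and Zhang obtained equipartition, $\langle p_\perp^2\rangle=2mT_a$, up to relative corrections $\mathcal O(a^2/m^2)$ \cite{Iso}. More recent work treats spinless wave packets \cite{LinHu} and Landau levels carried along a driven orbit \cite{Wang}. All of these calculations expand around a classical trajectory and so omit the full recoil of the electron.

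Hegelich \emph{et al.} \cite{Hegelich} derived from the classical radiation spectrum the fluctuation-dissipation relation
\begin{align}\label{eq:FDcl}
\kappa\tau_D=2mT_a
\end{align}
between the mean-square momentum transfer $\kappa$ and the damping time $\tau_D$. They then included recoil through Nikishov's emission probability \cite{Nikishov}, evaluated at $p_\perp=0$, and estimated $\tau_D$ from the energy loss. They found that QED lowers the diffusion constant and drives $\kappa\tau_D/2mT_a$ toward zero as $a/m$ grows.

An older result points the other way. Nikishov and Ritus showed that the probabilities for $p_\perp\to p_\perp'$ and for the reverse transition have the ratio $\exp[-\pi(p_\perp'^2-p_\perp^2)/|eE|]$ \cite{NikishovRitus,Crispino}, and the same ratio holds for recoiling two-level ions \cite{ParentaniMassar,Gabriel}. This makes the Maxwell distribution stationary for a rate equation that ignores spin. It does not determine how fast the electron thermalizes. Nor is such an equation closed, since the emission rate depends on the spin and the spin precesses. To our knowledge, neither the approach to equilibrium nor the relaxation time has been derived in QED.

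We derive both here. We first extend the Nikishov-Ritus ratio to an identity between spin matrices. We then prove that the master equation for momentum and spin has a spectral gap at every $a/m$, so that the electron reaches the unpolarized Maxwell distribution exponentially fast. Next we compute $\kappa$, $\tau_D$ and the diffusion constant through second order in $a/m$, and find that \eq{FDcl} has no first-order correction. The same equation shows that the spin relaxes on the time scale $\tau_D$, much faster than on a prescribed trajectory. Finally we identify the origin of the suppression found in Ref.~\cite{Hegelich} and convert the relaxation time to the laboratory frame.

\section{Accelerated frame analysis}\label{sec:rindler}

Let the force $F=|eE|$ act along $z$, and define
\begin{align}
a=\frac Fm,\qquad \beta=\frac am,\qquad y=a\tau,
\end{align}
where $\tau$ is proper time. From now on $p$ denotes the transverse momentum and $m_\perp^2=m^2+p^2$. Between emissions $p^+=p^0+p^z$ grows as $e^y$ for any $p$, so $y$ is the rapidity gained.

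The accelerated frame suggests the equilibrium state \cite{ParentaniMassar,Gabriel}. An electron at a fixed distance $Z$ from the horizon has energy $m_\perp Z-FZ^2/2$ conjugate to $y$. This is stationary at $Z=m_\perp/F$, where it equals $m_\perp^2/2F$. The temperature conjugate to $y$ is $1/2\pi$, which gives the weight
\begin{align}\label{eq:mu}
\mu(p)=\frac1F\,e^{-\pi p^2/F}=\frac{1}{2\pi mT_a}\,e^{-p^2/2mT_a}.
\end{align}
No relativistic correction appears, because the increase of the energy with $p$ is accompanied by a decrease of the local temperature. The stationary point is a maximum, however, so this argument only motivates the calculation that follows.

Beyond the Langevin approximation the transport coefficients need definitions of their own, and we use the standard ones \cite{Kubo}. Brackets denote the stationary average. Let $2\kappa$ be the mean-square momentum transfer per unit proper time, averaged in the same way, and let $\mathcal F$ be the mean recoil force. The friction time, the autocorrelation function and the diffusion constant are
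\begin{align}\label{eq:defs}
\frac1{\tau_F}=-\frac{\langle p\cdot\mathcal F\rangle}{\langle p^2\rangle},\qquad
C(\tau)=\frac{\langle p(\tau)\cdot p(0)\rangle}{\langle p^2\rangle},\qquad
D=\frac{\langle p^2\rangle}{2m^2}\int_0^\infty C(\tau)\,d\tau .
\end{align}
The damping time $\tau_D$ is the decay time of the dominant exponential in $C$. In the Langevin limit $\tau_F=\tau_D$, and \cite{Iso,Hegelich}
\begin{align}\label{eq:classical}
\kappa_{\rm cl}=\frac{2\alpha a^3}{3\pi},\qquad
\tau_{\rm cl}=\frac{3m}{2\alpha a^2},\qquad
D_{\rm cl}=\frac{3}{4\pi\alpha a}.
\end{align}
The classical damping rate per unit rapidity is $\gamma_{\rm cl}=1/a\tau_{\rm cl}=2\alpha\beta/3$.

\section{Lab frame analysis}\label{sec:lab}

\subsection{Emission amplitudes and master equation}\label{ssec:master}

A photon of transverse momentum $k$ takes the electron from $p$ to $p'=p-k$. Primes refer to the final electron, and we define
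\begin{align}
\lambda=\frac{m_\perp^2}{2F},\qquad \nu=\frac{k^2}{2F},\qquad \omega=\lambda'-\lambda,\qquad g=\sqrt{\lambda\lambda'},\qquad f=e^{-2\pi\lambda}.
\end{align}
The spin dependence is simplest in terms of the three-vectors
\begin{align}
\bp=(p,m),\qquad \bn=\frac{\bp}{m_\perp},\qquad \bB_1=\frac{\bp+\bp'}{|k|},\qquad \bB_2=\bt=\frac{\ez\times k}{|k|}.
\end{align}
A hat denotes contraction with the Pauli matrices, as in $\hat n=\bsig\cdot\bn$.

Appendix~\ref{app:amp} shows that the probability of emission with polarization $j=1,2$ from the spin state $\chi$ is $\chi^\dagger L_j^\dagger L_j\chi\,d^2k\,d\ln k^+$, where
\begin{align}\label{eq:L}
L_j(p\to p')=\cN\left[u\,\hat B_j\hat n+(-1)^j\,v\,\hat n'\hat B_j\right],\qquad
\cN^2=\frac{\alpha}{8\pi^2F(1-f)}.
\end{align}
The two scalar amplitudes are confluent hypergeometric functions of the second kind,
\begin{align}\label{eq:uv}
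\begin{pmatrix}u\\ v\end{pmatrix}
=\sqrt{\lambda'}\,\Gamma(i\lambda')\,e^{i\nu}
\begin{pmatrix} ig\,U(1+i\lambda',1+i\omega,-i\nu)\\ U(i\lambda',1+i\omega,-i\nu)\end{pmatrix}.
\end{align}
The factor $1/(1-f)$ conforms to the normalization of the relative probabilities used in Refs.~\cite{Nikishov,Hegelich}. It differs from one by a term of the order of the pair creation probability and affects no power of $\beta$.

Write $N=|u|^2+|v|^2$, $R+iS=2uv^*$ and $\hat c_j=\hat B_j\hat n'\hat B_j$. Then
\begin{align}\label{eq:LdL}
L_j^\dagger L_j=\cN^2\left\{B_j^2N+(-1)^j\left[R\,\bn\cdot\bc_j+S\,\bsig\cdot(\bn\times\bc_j)\right]\right\},
\end{align}
with $\bc_j=2(\bB_j\cdot\bn')\bB_j-B_j^2\bn'$. Let $\cos\vartheta=\bn\cdot\bn'=(\lambda+\lambda'-\nu)/2g$. Since $B_1^2+1=2(\lambda+\lambda')/\nu$ and $\bn\cdot(\bc_2-\bc_1)=-(B_1^2+1)\cos\vartheta-m^2/Fg$, the spin-averaged rate is
\begin{align}\label{eq:w}
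w(p\to p')=\frac12\sum_j\tr L_j^\dagger L_j
=\cN^2\left[\frac{2(\lambda+\lambda')}{\nu}(N-R\cos\vartheta)-\frac{m^2}{Fg}R\right].
\end{align}

The probability is uniform in the photon rapidity, which advances with that of the electron, $d\ln k^+=dy$ \cite{Hegelich}. A typical emission is formed over an interval of rapidity of order one and has a probability of order $\alpha$ there. To leading order in $\alpha$, successive emissions therefore compose as a Markov process. The spin density matrix $\varrho(p,y)$ then obeys an equation of Lindblad form \cite{Lindblad},
\begin{align}\label{eq:master}
\partial_y\varrho(p)=-i[H(p),\varrho(p)]+\sum_j\int d^2p'\left[\tilde L_j\,\varrho(p')\,\tilde L_j^\dagger-\frac12\{L_j^\dagger L_j,\varrho(p)\}\right],
\end{align}
where a tilde denotes the reverse transition $p'\to p$. The soft singularity $1/k^2$ is proportional to the unit matrix and cancels between gain and loss. The Hermitian matrix $H$ is the real part of the one-loop self-energy. Its form will matter only in Sec.~\ref{ssec:spin}.

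This standard weak-coupling description is our starting point, and our results are statements about \eq{master}. It omits higher orders in $\alpha$, and it omits pair creation, which is suppressed by $e^{-\pi/\beta}$.

\subsection{Approach to equilibrium}\label{ssec:equil}

Kummer's transformation $U(b,c,z)=z^{1-c}U(b-c+1,2-c,z)$ \cite{DLMF} exchanges $\lambda$ and $\lambda'$ in both entries of \eq{uv}, and produces the same factor $(-i\nu)^{-i\omega}$ in each. Using $\lambda|\Gamma(i\lambda)|^2=\pi/\sinh\pi\lambda$, we find
\begin{align}
(u,v)=\zeta\,(\tilde u,\tilde v),\qquad
|\zeta|^2=e^{-\pi\omega}\frac{\sinh\pi\lambda}{\sinh\pi\lambda'}=\frac{f'(1-f)}{f(1-f')}.
\end{align}
The vectors $\bB_j$ change at most by a sign under $p\leftrightarrow p'$. From \eq{L},
\begin{align}
L_jL_j^\dagger&=\cN^2\left\{B_j^2N+(-1)^j\left[uv^*\hat B_j\hat n\hat B_j\hat n'+u^*v\,\hat n'\hat B_j\hat n\hat B_j\right]\right\},
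\end{align}
and $\tilde L_j^\dagger\tilde L_j$ is the same expression with $\cN,u,v$ replaced by $\tilde\cN,\tilde u,\tilde v$. Hence
\begin{align}\label{eq:balance}
\mu(p)\,L_jL_j^\dagger=\mu(p')\,\tilde L_j^\dagger\tilde L_j .
\end{align}
The trace of this identity is the Nikishov-Ritus ratio. The full identity shows that $\varrho_{\rm eq}=\mu\,\openone/2$ is a stationary solution of \eq{master}.

To study other solutions, set $\varrho=\mu\Phi/2$ and introduce the inner product $\langle\Phi,\Psi\rangle=\frac12\int d^2p\,\mu\,\tr\Phi^\dagger\Psi$. Observables evolve under
\begin{align}
\cL\Psi=i[H,\Psi]+\sum_j\int d^2p'\left[L_j^\dagger\Psi'L_j-\frac12\{L_j^\dagger L_j,\Psi\}\right],
\end{align}
where $\Psi'=\Psi(p')$, and $\Phi$ evolves under the adjoint $\cL^*$. For Hermitian $\Psi$ the commutator drops out of $\langle\Psi,\cL\Psi\rangle$. By \eq{balance}, the integrals of $\mu\,\tr\Psi'^2L_jL_j^\dagger$ and $\mu\,\tr\Psi^2L_j^\dagger L_j$ are equal, so the rest is a sum of squares,
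\begin{align}\label{eq:Dirichlet}
\cE(\Psi)\equiv-\langle\Psi,\cL\Psi\rangle=\frac14\sum_j\int d^2p\,d^2p'\,\mu(p)\,\tr\left|\Psi'L_j-L_j\Psi\right|^2 .
\end{align}
Here $|X|^2=X^\dagger X$. In particular $e^{y\cL}$ and $e^{y\cL^*}$ are contractions.

We prove in Appendix~\ref{app:gap} that for every $\beta>0$ there is a constant $\Delta>0$ such that
\begin{align}\label{eq:gap}
\cE(\Psi)\ge\Delta\,\|\Psi\|^2\qquad\text{whenever }\langle\openone,\Psi\rangle=0 .
\end{align}
Since $\partial_y\|\Phi-\openone\|^2=-2\cE(\Phi-\openone)$, it follows that
\begin{align}\label{eq:converge}
\|\Phi(y)-\openone\|\le e^{-\Delta y}\,\|\Phi(0)-\openone\| .
\end{align}
The variance of $p^2$ in $\mu$ is $(F/\pi)^2$, so the Cauchy-Schwarz inequality gives
\begin{align}\label{eq:equipartition}
\left|\frac{\langle p^2\rangle_y}{2mT_a}-1\right|\le e^{-\Delta y}\,\|\Phi(0)-\openone\| .
\end{align}
States of finite norm are dense among all normalized $\varrho(p)$, and \eq{master} does not increase the trace norm. Therefore every such state converges to $\varrho_{\rm eq}$, which is the only stationary one. These conclusions hold for any $H$ and any $a/m$.

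\subsection{Transport coefficients}\label{ssec:transport}

For $\Psi$ proportional to the unit matrix, \eq{balance} gives
\begin{align}\label{eq:scalar}
\cL\Psi=\cL^*\Psi=\sum_j\int d^2p'\,L_j^\dagger L_j\,(\Psi'-\Psi).
\end{align}
Taking $\Psi=p_1$ in \eq{Dirichlet}, we obtain the exact expressions
\begin{align}\label{eq:kappa}
\kappa=\frac a2\int d^2p\,\mu(p)\int d^2k\,k^2\,w,\qquad \kappa\tau_F=2mT_a .
\end{align}
The diffusion constant is finite by \eq{gap}. It also obeys an exact bound. Let $X=(-\cL)^{-1}p_1$, so that $D=\langle p_1,X\rangle/am^2=\cE(X)/am^2$. By \eq{scalar}, $\|p_1\|^2=\cE(p_1,X)$, where $\cE(\cdot,\cdot)$ is the symmetric form defined by \eq{Dirichlet}. The Cauchy-Schwarz inequality then gives
\begin{align}\label{eq:Dbound}
D\ge\frac{T_a}{m}\tau_F=\frac{2T_a^2}{\kappa}.
\end{align}
Recoil can thus lower $\kappa$ only at the cost of raising $D$.

We expand \eq{kappa} in Appendix~\ref{app:expansion}, with the result
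\begin{align}\label{eq:kapparesult}
\frac{\kappa}{\kappa_{\rm cl}}=1-\left(\frac{4\pi}{5}-\frac1{2\pi}\right)\beta+\left(\frac{192\pi^2}{175}-\frac{52}{15}-\frac1{5\pi^2}\right)\beta^2+\mathcal O(\beta^3).
\end{align}

The damping time requires the evolution itself. In the variable $\xi=p\sqrt{\pi/F}$, the leading term of $\cL$ on spin-independent functions is the Ornstein-Uhlenbeck operator
\begin{align}\label{eq:OU}
\gamma_{\rm cl}\left(\tfrac12\nabla_\xi^2-\xi\cdot\nabla_\xi\right).
\end{align}
It has the orthonormal eigenfunctions $e_0=\sqrt2\,\xi_1$ and $e_1=\xi_1(\xi^2-2)$, with rates $\gamma_{\rm cl}$ and $3\gamma_{\rm cl}$. Appendix~\ref{app:expansion} shows that
\begin{align}\label{eq:Le}
-\cL e_0=\frac{e_0}{a\tau_F}+\frac{\sqrt2\,\beta}{\pi}\gamma_{\rm cl}\,e_1+\mathcal O(\gamma_{\rm cl}\beta^{3/2}),\qquad
-\cL e_1=3\gamma_{\rm cl}\,e_1+\mathcal O(\gamma_{\rm cl}\beta).
\end{align}
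The remainder of order $\beta^{3/2}$ is a traceless matrix, and the scalar remainder in the first equation is of order $\beta^2$.

Diagonalize the symmetric matrix $-\langle e_i,\cL e_l\rangle$, and call its eigenvectors $\Psi_0,\Psi_1$. The eigenvalues and the mixing are
\begin{align}\label{eq:Ritz}
\gamma_0=\frac{1-\beta^2/\pi^2+\mathcal O(\beta^3)}{a\tau_F},\qquad
\gamma_1=3\gamma_{\rm cl}[1+\mathcal O(\beta)],\qquad
\langle e_0,\Psi_1\rangle^2=\frac{\beta^2}{2\pi^2}+\mathcal O(\beta^3).
\end{align}
The residuals $r_i=(\cL+\gamma_i)\Psi_i=(\cL^*+\gamma_i)\Psi_i$ are orthogonal to both $\Psi_0$ and $\Psi_1$. Their norms are $\mathcal O(\gamma_{\rm cl}\beta^{3/2})$ and $\mathcal O(\gamma_{\rm cl}\beta)$.

We can control their effect at all times. Because $e^{y\cL^*}$ is a contraction, $\|e^{y\cL^*}\Psi_i-e^{-\gamma_iy}\Psi_i\|\le\|r_i\|/\gamma_i$. Inserting this in
\begin{align}
\langle\Psi_i,e^{y\cL}\Psi_l\rangle=\delta_{il}e^{-\gamma_ly}+\int_0^y dy'\,e^{-\gamma_l(y-y')}\langle e^{y'\cL^*}\Psi_i,r_l\rangle
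\end{align}
bounds the integral by $\|r_i\|\|r_l\|/\gamma_i\gamma_l$. Since $C=\langle e_0,e^{y\cL}e_0\rangle$, we have, uniformly in $\tau$,
\begin{align}\label{eq:C}
C(\tau)=\left(1-\frac{\beta^2}{2\pi^2}\right)e^{-\tau/\tau_D}+\frac{\beta^2}{2\pi^2}\,e^{-3\tau/\tau_{\rm cl}}+\mathcal O(\beta^3),
\end{align}
with $\tau_D=1/a\gamma_0$. Explicitly,
\begin{align}
\frac{\tau_D}{\tau_{\rm cl}}&=1+\left(\frac{4\pi}{5}-\frac1{2\pi}\right)\beta+\left(\frac83-\frac{16\pi^2}{35}+\frac{29}{20\pi^2}\right)\beta^2+\mathcal O(\beta^3),\label{eq:tauresult}\\
\kappa\tau_D&=2mT_a\left[1+\frac{\beta^2}{\pi^2}+\mathcal O(\beta^3)\right].\label{eq:FDresult}
\end{align}
Integrating \eq{C} gives $D=(T_a\tau_F/m)(1+2\beta^2/3\pi^2)$, that is
\begin{align}\label{eq:Dresult}
\frac{D}{D_{\rm cl}}=1+\left(\frac{4\pi}{5}-\frac1{2\pi}\right)\beta+\left(\frac83-\frac{16\pi^2}{35}+\frac{67}{60\pi^2}\right)\beta^2+\dots
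\end{align}
The uniform error in \eq{C} justifies \eq{Dresult} as the rate of spreading for $\tau_D\ln(1/\beta)\ll\tau\ll\tau_D/\beta$. Extending it to infinite time requires that no mode be much slower than $\tau_D$, which we now verify perturbatively.

\subsection{Spin relaxation}\label{ssec:spin}

In weak fields the spin-dependent part of the emission amplitude is smaller than the scalar part by a factor $\beta$; see \eq{Mspin}. It enters $\cL$ in three ways. Its square is $\mathcal O(\alpha\beta^2)$, which is the spin-flip rate on a fixed trajectory. Its product with the recoil $k\cdot\nabla_p=\mathcal O(\sqrt\beta)$ is $\mathcal O(\alpha\beta^{3/2})$. Its linear term without recoil is a rotation, which by symmetry vanishes at $p=0$ and is again $\mathcal O(\alpha\beta^{3/2})$. Up to relative corrections $\sqrt\beta$, emission therefore acts on each spin component as \eq{OU}.

The term $H$ is larger. The spin basis of Appendix~\ref{app:amp} already includes the precession due to the Dirac moment. What remains at leading order is the anomalous moment $\alpha/2\pi$ \cite{Schwinger,BMT} in the rest frame magnetic field, which has magnitude $E|p|/m$ and lies along $\ez\times p$. The spin precesses about this axis by $(\alpha/2\pi)|p|/m$ per unit rapidity. For $\Psi=\bsig\cdot\mathbf s(\xi)$ we obtain, up to the sense of rotation,
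\begin{align}\label{eq:spin}
\tau_{\rm cl}\,\partial_\tau\mathbf s=\left(\tfrac12\nabla_\xi^2-\xi\cdot\nabla_\xi\right)\mathbf s+\Omega\,(\ez\times\xi)\times\mathbf s,\qquad
\Omega=\frac{3}{4\pi^{3/2}\sqrt\beta}.
\end{align}
Precession about a randomly moving, momentum-dependent axis is the D'yakonov-Perel' mechanism of semiconductor physics \cite{DP}. Here $\Omega\to\infty$ as $\beta\to0$, and we take this limit as in the theory of fast advection \cite{CKRZ}.

Consider a normalized eigenmode whose decay rate stays bounded as $\Omega\to\infty$. The rate equals $\frac12\langle|\nabla_\xi\mathbf s|^2\rangle$, and functions with bounded gradient in a Gaussian measure form a compact set, so a subsequence converges. Dividing \eq{spin} by $\Omega$ shows that the limit is an eigenfunction of the precession term alone. That term has local frequencies $0$ and $\pm|\xi|$, so it has normalizable eigenfunctions only at frequency zero. These are $\mathbf s=\psi(\xi)\,\mathbf e_\phi$, with $\mathbf e_\phi=\ez\times\xi/|\xi|$. Projecting \eq{spin} on them gives
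\begin{align}
\tau_{\rm cl}\,\partial_\tau\psi=\left[\frac12\left(\nabla_\xi^2-\frac1{\xi^2}\right)-\xi\cdot\nabla_\xi\right]\psi .
\end{align}
The eigenfunctions are $|\xi|^\ell L_n^{(\ell)}(\xi^2)e^{iJ\phi}$, where $L_n^{(\ell)}$ is a Laguerre polynomial and $\ell=\sqrt{1+J^2}$. Their rates are
\begin{align}\label{eq:spinrates}
\frac{2n+\sqrt{1+J^2}}{\tau_{\rm cl}},\qquad n=0,1,\dots,\quad J\in\mathbb Z .
\end{align}
No spin mode is slower than the momentum.

A thermal beam fully polarized along $x$ projects on $\psi=-\sin\phi$, which has $\ell=\sqrt2$. Using $\int_0^\infty e^{-t}t^{\ell/2}L_n^{(\ell)}(t)\,dt=\Gamma(1+\ell/2)(\ell/2)_n/n!$ to sum over $n$, we find for $\beta\to0$ at fixed $\tau/\tau_D>0$
\begin{align}\label{eq:pol}
\langle\sigma_x\rangle=\frac{\Gamma(1+\ell/2)^2}{2\,\Gamma(1+\ell)}\,e^{-\ell\tau/\tau_D}\,
{}_2F_1\!\left(\frac\ell2,\frac\ell2;1+\ell;e^{-2\tau/\tau_D}\right),\qquad \ell=\sqrt2 .
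\end{align}
Half of the polarization dephases in a time short compared with $\tau_D$, and the rest has the tail $0.33\,e^{-\sqrt2\,\tau/\tau_D}$. Longitudinal polarization has no component along $\mathbf e_\phi$ and dephases entirely.

\section{Comparison of Results and Discussion}

We first compare with Ref.~\cite{Hegelich}. At $p=0$, \eq{wweak} reduces to
\begin{align}
w=\frac{\alpha}{\pi^2a^2}K_1(|k|/a)^2\left[1-\frac{\pi k^2}{2F}+\mathcal O(\beta^2)\right].
\end{align}
That work defines $\kappa$ from $\int k^2w\,d^2k$ at $p=0$. It takes $1/\tau_D$ proportional to $\int|k|\,w\,d^2k$, with a constant matched to the classical limit, and sets $D=\kappa\tau_D^2/2m^2$. Evaluating these definitions with \eq{GR} gives the middle column of Table~\ref{tab:compare}, whose signs agree with the trends reported there.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lll}
 & Definitions of Ref.~\cite{Hegelich} & Master equation\\ \hline
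$\kappa/\kappa_{\rm cl}$ & $1-\frac{6\pi}{5}\beta$ & $1-2.354\,\beta+7.341\,\beta^2$\\
$\tau_D/\tau_{\rm cl}$ & $1+\frac{15\pi}{32}\beta$ & $1+2.354\,\beta-1.698\,\beta^2$\\
$D/D_{\rm cl}$ & $1-\frac{21\pi}{80}\beta$ & $1+2.354\,\beta-1.732\,\beta^2$\\
$\kappa\tau_D/2mT_a$ & $1-\frac{117\pi}{160}\beta$ & $1+\beta^2/\pi^2$\\
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:compare} QED corrections in $\beta=a/m$. The last column gives the values of the coefficients in Eqs.~\eqref{eq:kapparesult} and \eqref{eq:tauresult}--\eqref{eq:Dresult}.}
\end{table}

The two columns differ for two reasons. Friction is the asymmetry of emission by a \emph{moving} electron, so it cannot be inferred from the spectrum at $p=0$, and a constant fixed classically does not carry the quantum correction. In addition, thermal momenta have $p^2/m^2\sim\beta$, so the dependence of the rate on $p$ matters at the same order as recoil. The value of $\kappa$ at $p=0$ remains the correct initial heating rate of a cold beam. The suppression of $\kappa\tau_D/2mT_a$, however, is not a change in the equilibrium state.

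The spin result has a similar origin. The rate $\alpha a^3/m^2$ of Refs.~\cite{BellLeinaas,Leinaas} describes an electron held on the axis. A free electron acquires $|p|\sim\sqrt F$ and sees a magnetic field in its rest frame, which raises the rate to order $\alpha a^2/m$. Orbital fluctuations are known to affect the polarization in storage rings \cite{BellLeinaas2}. In linear acceleration they change its scaling with $a$.

All of these times are proper times, and time dilation makes them much longer in the laboratory, as noted for the spin in Ref.~\cite{Leinaas}. An electron starting from rest must reach the Lorentz factor $\cosh(a\tau_D)$, where $a\tau_D\simeq3/2\alpha\beta$. This rapidity is about $2.5\times10^3$ at $\beta=0.1$. For a wakefield of $10^{11}$~V/m, where $\beta=7.6\times10^{-8}$, it is $2.7\times10^9$. The estimate of a few kilometers given for this field in Ref.~\cite{Hegelich} is $c\tau_D$ and omits the dilation. A cold beam that gains a rapidity $1\ll y\ll a\tau_D$ reaches only the fraction $4\alpha\beta y/3$ of the equilibrium $\langle p^2\rangle$, about $8\times10^{-9}$ at 10~GeV in such a wakefield. Experiments would therefore have to measure rates far from equilibrium.

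Our results have the following limits. We have not derived \eq{master} from QED with error bounds. The constant $\Delta$ is shown to be positive but is not computed. Section~\ref{ssec:spin}, and with it the extension of \eq{Dresult} to infinite time, rests on perturbation theory in $\sqrt\beta$ without a bound on the remainder. Finally, although Eqs.~\eqref{eq:converge}, \eqref{eq:kappa} and \eqref{eq:Dbound} hold for every $\beta$, a one-electron description is physical only while $e^{-\pi/\beta}$ is negligible.

In summary, recoil does not spoil the thermalization of a linearly accelerated electron. Its momentum and spin relax exponentially to the Unruh state, and equipartition holds to all orders in $a/m$. Recoil changes the speed of the approach: it lengthens the damping time and increases the diffusion constant by the same first-order amount, while the fluctuation-dissipation relation for $\tau_D$ is first corrected at order $(T_a/m)^2$.

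\appendix

\section{Photon emission amplitude}\label{app:amp}

The amplitude is due to Nikishov \cite{Nikishov}. We rederive it in light-front variables \cite{KogutSoper,Tomaras} to obtain the matrix form \eq{L}.

Take the Dirac matrices $\alpha_z=\tau_3$, $\alpha_{1,2}=\tau_1\sigma_{1,2}$ and $\gamma^0=\tau_1\sigma_3$, where $\tau_i$ is a second set of Pauli matrices. With kinetic momenta $\Pi^\pm=\Pi^0\pm\Pi^z$, the upper and lower components satisfy $\Pi^-\chi_+=\hat p\chi_-$ and $\Pi^+\chi_-=\hat p\chi_+$. In the gauge depending only on $x^+=t+z$, we have $\Pi^-=2i\partial/\partial x^+$, and $\Pi^+$ takes the value $p^+=Fx^++\text{const}$. For $p^+>0$ the solutions are
\begin{align}
\chi_+=(p^+)^{-i\lambda}\chi,\qquad \chi_-=\hat p\,\chi_+/p^+,
\end{align}
times plane waves in the other three coordinates. The constant spinor $\chi$ defines our spin basis.

For a photon with $\epsilon^+=0$ and transverse polarization $\mathbf e$, the vertex is
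\begin{align}
\frac{k\cdot\mathbf e}{k^+}-\frac{\hat p'\hat e}{2p'^+}-\frac{\hat e\hat p}{2p^+}.
\end{align}
Set $p^+=k^+s$ and $p'^+=k^+(s-1)$. The integral over $x^+$ gives the amplitude $(e/F)\mathcal M$, where
\begin{gather}
\mathcal M=(k\cdot\mathbf e)I_0-\tfrac12\hat p'\hat e\,I_2-\tfrac12\hat e\hat p\,I_1,\label{eq:M}\\
\{I_0,I_1,I_2\}=\int_1^\infty ds\,e^{i\nu s}s^{-i\lambda}(s-1)^{i\lambda'}\left\{1,\frac1s,\frac1{s-1}\right\}.
\end{gather}
The end points are defined by $\nu+i0$ and $\lambda'-i0$. The probability is $(e/F)^2|\mathcal M|^2\,dk^+d^2k/[(2\pi)^32k^+]$.

The integral of a total derivative vanishes, so $\nu I_0=\lambda I_1-\lambda'I_2$. Define $u=\sqrt\lambda\,I_1$ and $v=\sqrt{\lambda'}\,I_2$. The integral representation of $U$ \cite{DLMF} gives \eq{uv}. For $\mathbf e=k/|k|$ we use $\hat k=\hat p-\hat p'$ and eliminate $I_0$,
\begin{align}
\mathcal M=\frac{(\hat p+\hat p')\hat p\,I_1-\hat p'(\hat p+\hat p')I_2}{2|k|}=\sqrt{\frac F2}\left(u\hat B_1\hat n-v\hat n'\hat B_1\right).
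\end{align}
For $\mathbf e=\bt$ we have directly $\mathcal M=-\sqrt{F/2}\,(u\hat t\hat n+v\hat n'\hat t)$. These are the two cases of \eq{L}. Expanding the products in \eq{M}, the spin-dependent part for $\mathbf e$ along the axis $i$ is
\begin{align}\label{eq:Mspin}
\frac i2\,\epsilon_{il}\left[(p'_lI_2-p_lI_1)\sigma_3-m(I_2-I_1)\sigma_l\right].
\end{align}

Differentiating the integrals with respect to $\nu$ gives
\begin{align}\label{eq:ODE}
\nu\,\partial_\nu u=i(\lambda u-gv),\qquad \nu\,\partial_\nu v=i\left[gu+(\nu-\lambda')v\right].
\end{align}
It follows that $|v|^2-|u|^2$ is independent of $\nu$. We evaluate it at $\nu\to\infty$, where $U(b,c,z)\sim z^{-b}$,
\begin{align}\label{eq:Wronskian}
|v|^2-|u|^2=\frac{2\pi f'}{1-f'}>0 .
\end{align}
In particular $N>|R|$, and \eq{ODE} implies that for physical momenta
\begin{align}\label{eq:monotone}
\nu\,\partial_\nu S=-2g\,(N-R\cos\vartheta)<0 .
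\end{align}

Rotating the contour to $s=1+te^{i\theta}$, with $0<\theta\le\pi/2$, we obtain the bound
\begin{align}\label{eq:bound}
|u|\le\sqrt\lambda\,e^{-\lambda'\theta}\int_0^\infty\frac{dt}{|s|}\,e^{-\nu t\sin\theta+\lambda\arg s}.
\end{align}
The choice $\theta=\pi/2$ gives $|u|^2\le\text{const}\times\lambda e^{-\pi\omega}\ln^2(2+1/\nu)$. With \eq{Wronskian}, this shows that $\mu\,k^2w$ is locally integrable and has Gaussian decay in both $p$ and $p'$. Hence $\kappa$ is finite for every $\beta$.

\section{Proof of the spectral gap}\label{app:gap}

Fix $\beta$ and write $q_{pp'}(\Psi,\Psi')=\sum_j\tr|\Psi'L_j-L_j\Psi|^2$ for Hermitian $2\times2$ matrices. We need two properties of the amplitudes.

\emph{First, for almost every $(p,p')$, $q_{pp'}$ vanishes only if $\Psi=\Psi'$ is a multiple of the unit matrix.} If $\Psi'L_j=L_j\Psi$, then also $L_j^\dagger\Psi'=\Psi L_j^\dagger$, so $\Psi$ commutes with $L_1^\dagger L_1$ and $L_2^\dagger L_2$. By \eq{LdL}, the spin parts of these two matrices are $S$ times multiples of
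\begin{align}\label{eq:axes}
\bn\times\bc_1=\frac\omega\nu\,\bn\times\bn',\qquad
\bn\times\bc_2=2(\bt\cdot\bn')\,\bn\times\bt-\bn\times\bn' .
\end{align}
The vectors $\bn,\bn',\bt$ are linearly independent, because $|(\bp\times\bp')\cdot\bt|=m|k|$. The two axes in \eq{axes} are therefore independent unless $|p|=|p'|$ or $p$ and $p'$ are collinear. By \eq{monotone}, $S$ vanishes for at most one value of $\nu$ at given $|p|$ and $|p'|$. Outside these sets of measure zero, $\Psi$ commutes with two independent Pauli matrices and is a multiple of the unit matrix. Finally, $L_2$ is a combination of two unitary matrices, so its singular values lie between $\cN(|v|-|u|)$ and $\cN(|v|+|u|)$. By \eq{Wronskian} it is invertible, and $\Psi'=\Psi$.

\emph{Second, for $p'$ in a fixed disk and $|k|\ge k_0>0$, there are positive constants such that $b_-\le L_2^\dagger L_2\le b_+$ for all $p$.} By \eq{Wronskian} and the range of the singular values, it suffices to bound $|u|$. For bounded $p$ this follows from \eq{bound}. For large $p$ we have $|\lambda-\nu|\le b\sqrt\lambda$, with a constant $b$. Take $\theta=\pi/4$ in \eq{bound}. Differentiating in $t$ shows that $t/\sqrt2-\arg s\ge[t-\ln(1+t)]/\sqrt2$, so
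\begin{align}
|u|\le\sqrt\lambda\int_0^\infty dt\,\exp\left\{\frac{b\sqrt\lambda\,t-\lambda[t-\ln(1+t)]}{\sqrt2}\right\}.
\end{align}
Since $t-\ln(1+t)\ge\frac14\min(t,t^2)$, the right side is bounded as $\lambda\to\infty$.

Now suppose that \eq{gap} fails. Then there are Hermitian $\Psi_l$ with $\|\Psi_l\|=1$, $\langle\openone,\Psi_l\rangle=0$ and $\cE(\Psi_l)\to0$. Along a subsequence, $q_{pp'}(\Psi_l,\Psi_l')\to0$ for almost every pair. Choose $p'=p_*$ such that this and the first property hold for almost every $p$, and set $\varphi_l=\frac12\tr\Psi_l(p_*)$. A nonnegative quadratic form in finite dimensions controls the distance to its null space, so $X_l(p)=\Psi_l(p)-\varphi_l\openone\to0$ for almost every $p$.

By Egorov's theorem this convergence is uniform on a bounded set $G$ of area $|G|>0$. Choose $k_0$ with $\pi k_0^2<|G|/2$. For $p'\in G$ and $|p-p'|\ge k_0$, the second property gives
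\begin{align}
b_-\tr X_l(p)^2\le\tr|L_2X_l(p)|^2\le2q_{pp'}(\Psi_l,\Psi_l')+2b_+\tr X_l(p')^2 .
\end{align}
For each $p$ the allowed $p'$ cover an area of at least $|G|/2$. Integrating over them and then over $p$ with the weight $\mu$, we find
\begin{align}
b_-|G|\,\|X_l\|^2\le8\,\cE(\Psi_l)+2b_+|G|\sup_G\tr X_l^2\longrightarrow0 .
\end{align}
This contradicts $\|X_l\|^2=1+\varphi_l^2\ge1$ and proves \eq{gap}.

\section{Weak-field expansion}\label{app:expansion}

We use variables symmetric in the two electrons,
\begin{align}
P=\frac{p+p'}2,\qquad M=\frac{m_\perp+m_\perp'}2,\qquad \varepsilon=\frac{F}{2M^2},\qquad \rho=\frac{|k|M}{F}.
\end{align}
Then $\nu=\varepsilon\rho^2$, $\lambda+\lambda'=(1+d)/2\varepsilon$ and $g=(1-d)/4\varepsilon$, where $d=\varepsilon^2\omega^2$. Also $\omega=-\rho V\cos\varphi$, where $V=|P|/M$ and $\varphi$ is the angle between $P$ and $k$.

Remove from $u$ and $v$ the common phase $e^{i(\nu-\omega\ln\nu)/2}$ and a constant phase, and set
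\begin{align}
u+v=2\varepsilon^{-1/2}e^{-\pi\omega/2}\cK,\qquad i(u-v)=-2\varepsilon^{1/2}e^{-\pi\omega/2}\cQ .
\end{align}
Equation~\eqref{eq:ODE} becomes
\begin{align}\label{eq:KQ}
\rho\,\partial_\rho\cK=-(1-\varepsilon^2\rho^2)\cQ,\qquad \rho\,\partial_\rho\cQ=-(\rho^2-\omega^2)\cK .
\end{align}
Since $N\pm R=|u\pm v|^2$, the rate \eq{w} is exactly
\begin{align}\label{eq:wexact}
w=\frac{\alpha\,e^{-\pi\omega}}{\pi^2k^2(1-f)(1-d)}\bigg\{&\left[(1+d)(\rho^2-\omega^2)-\frac{m^2\rho^2}{M^2}\right]|\cK|^2\notag\\
&+\left[(1+d)(1-\varepsilon^2\rho^2)+\frac{m^2\varepsilon^2\rho^2}{M^2}\right]|\cQ|^2\bigg\}.
\end{align}

The solution of \eq{KQ} is fixed by the small-argument form of \eq{uv},
\begin{align}
u+v\to(\sqrt\lambda+\sqrt{\lambda'})\left[\Gamma(i\omega)(-i\nu)^{-i\omega}+\sqrt{\frac{\lambda'}{\lambda}}\,\frac{\Gamma(i\lambda')}{\Gamma(i\lambda)}\,\Gamma(-i\omega)\right].
\end{align}
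By Stirling's series, and up to terms of order $f$, this means that $\cK\to\mathrm{Re}\,[\Gamma(i\omega)(\rho/2)^{-i\omega}e^{-i\delta}]$ with $\delta=\varepsilon^2\omega(4+\omega^2)/6+\mathcal O(\varepsilon^4)$. Hence $\cK=K_{i\omega}(\rho)+\mathcal O(\varepsilon^2)$ and $\cQ=-\rho K'_{i\omega}(\rho)+\mathcal O(\varepsilon^2)$. We need the correction only at $\omega=0$, where
\begin{align}\label{eq:corr}
\cK=K_0+\varepsilon^2\left(\tfrac16\rho^3K_3-\rho^2K_2\right),\qquad
\cQ=\rho K_1+\tfrac16\varepsilon^2\rho^4K_2 .
\end{align}
These solve \eq{KQ} through order $\varepsilon^2$ and reproduce both the amplitude and the phase $\delta$ at small $\rho$.

The integrals are dominated by $\rho\sim1$ and $\eta\equiv P^2/m^2\sim\beta$, so that $\omega\sim\sqrt\beta$. The other regions do not affect the expansion. Indeed, \eq{bound} with $\theta=\pi/2$ decays exponentially in $\rho$ up to $\rho\sim1/\beta$, and with $\theta\sim1/\lambda$ it grows at most as a power of $p$, against the Gaussian weight $\mu$. In the dominant region $I_1,I_2\sim1$, $I_2-I_1\sim\beta$ and $|k|I_0\sim m$, which gives the estimate of \eq{Mspin} used in Sec.~\ref{ssec:spin}.

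Dropping terms of relative order $\beta^3$, we have $M^2/m^2=1+\eta+\beta^2\rho^2/4$ and $V^2=\eta/(1+\eta)$. Therefore
\begin{gather}
w=\frac{\alpha\,e^{-\pi\omega}}{\pi^2k^2}\,W,\qquad
W=\cQ^2+\rho^2\left(V^2\sin^2\varphi+\frac{\beta^2\rho^2}{4}\right)\cK^2,\label{eq:wweak}\\
d^2k=\frac{a^2}{1+\eta}\left(1-\frac{\beta^2\rho^2}{2}\right)\rho\,d\rho\,d\varphi,\qquad
\mu(p)\,e^{-\pi\omega}=\mu(P)\,e^{-q\rho^2},\qquad q=\frac{\pi\beta}{4(1+\eta)},
\end{gather}
where $d^2k$ is taken at fixed $P$. Equation~\eqref{eq:kappa} becomes
\begin{align}\label{eq:kappaG}
\kappa=\frac{\alpha a^3}{\pi}\int d^2P\,\frac{\mu(P)\,\mathcal G}{1+\eta},\qquad
\mathcal G=\int\frac{d\varphi}{2\pi}\int_0^\infty\rho\,d\rho\left(1-\frac{\beta^2\rho^2}2\right)e^{-q\rho^2}\,W .
\end{align}

The integrals follow from Eq.~6.576.4 of Ref.~\cite{GR},
\begin{align}\label{eq:GR}
\int_0^\infty\rho^{s-1}K_bK_c\,d\rho=\frac{2^{s-3}}{\Gamma(s)}\prod_{\pm,\pm}\Gamma\!\left(\frac{s\pm b\pm c}{2}\right).
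\end{align}
Define $A_s=\int\rho^{s-1}K_{i\omega}^2\,d\rho$ and $Q_s=\int\rho^{s+1}K_{i\omega}'^2\,d\rho$. Bessel's equation gives $Q_s=(s^2/2+\omega^2)A_s-A_{s+2}$. With $h=\pi\omega/\sinh\pi\omega$,
\begin{align}
A_4&=\tfrac13(1+\omega^2)h, & A_6&=\tfrac4{15}(1+\omega^2)(4+\omega^2)h,\notag\\
Q_2&=\tfrac16(4+\omega^2)h, & Q_4&=\tfrac1{15}(1+\omega^2)(24+\omega^2)h,\\
&& Q_6&=\tfrac4{105}(1+\omega^2)(4+\omega^2)(72+\omega^2)h.\notag
\end{align}
Let a superscript $(n)$ denote the coefficient of $\omega^{2n}$. We expand $W$ in $\omega$ at fixed $\rho$, substitute $\omega^2=\rho^2V^2\cos^2\varphi$ and average over $\varphi$. The coefficients in $\mathcal G$ are
\begin{align}
1:&\quad Q_2^{(0)}=\tfrac23,\notag\\
V^2:&\quad \tfrac12Q_4^{(1)}+\tfrac12A_4^{(0)}=1-\tfrac{2\pi^2}{15},\notag\\
q:&\quad -Q_4^{(0)}=-\tfrac85,\notag\\
V^4:&\quad \tfrac38Q_6^{(2)}+\tfrac18A_6^{(1)}=\tfrac{19}{15}-\tfrac{8\pi^2}{9}+\tfrac{2\pi^4}{25},\\
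qV^2:&\quad -\tfrac12Q_6^{(1)}-\tfrac12A_6^{(0)}=-\tfrac{112}{15}+\tfrac{32\pi^2}{35},\notag\\
q^2:&\quad \tfrac12Q_6^{(0)}=\tfrac{192}{35},\notag\\
\beta^2:&\quad \tfrac1{12}\textstyle\int\rho^6K_1K_2\,d\rho-\tfrac12Q_4^{(0)}+\tfrac14A_6^{(0)}=\tfrac8{15}-\tfrac45+\tfrac4{15}=0.\notag
\end{align}
The last line uses \eq{corr} with $\varepsilon=\beta/2$. Collecting terms,
\begin{align}
\frac{\mathcal G}{1+\eta}={}&\frac23+\left(\frac13-\frac{2\pi^2}{15}\right)\eta-\frac{2\pi}5\beta
+\left(\frac{2\pi^4}{25}-\frac{28\pi^2}{45}-\frac1{15}\right)\eta^2\notag\\
&+\left(\frac{8\pi^3}{35}-\frac{16\pi}{15}\right)\beta\eta+\frac{12\pi^2}{35}\beta^2 .
\end{align}
The averages $\langle\eta\rangle=\beta/\pi$ and $\langle\eta^2\rangle=2\beta^2/\pi^2$ now give \eq{kapparesult}.

It remains to derive \eq{Le}. In the classical limit at fixed $p$, the mean recoil per unit rapidity is directed along $-p$ and has magnitude
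\begin{align}
\frac{\alpha F}{\pi^2M}\int d\rho\,d\varphi\,\cos\varphi\,\sinh(\pi\rho V\cos\varphi)\,W
=\frac{2\alpha F|p|}{3M^2}\left(1+2V^2+3V^4+\dots\right),
\end{align}
where we used the same moments and $h\sinh\pi\omega=\pi\omega$. To the order shown this is $\gamma_{\rm cl}|p|(1+p^2/m^2)$, the Landau-Lifshitz force \cite{LL}, which checks the moments.

In \eq{wweak}, half-integer powers of $\beta$ come only with odd powers of $k$. The spin-averaged part of $\cL$ thus expands in integer powers of $\beta$, starting from \eq{OU}. Through first order the drift is a cubic polynomial in $\xi$, and its cubic term is the classical one, $\gamma_{\rm cl}\beta\,\xi^2\xi_1/\pi$. Its projection on $e_0$ is fixed by the definition of $\tau_F$, and its projection on $e_1$ is the second term of \eq{Le}.

The spin part of $\sum_jL_j^\dagger L_j$ is $\cN^2S\,\bsig\cdot[\bn\times(\bc_2-\bc_1)]$. Here $S=4e^{-\pi\omega}\mathrm{Re}\,\cK\cQ^*$, so $\cN^2S/w=\mathcal O(\beta)$. From \eq{axes},
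\begin{align}
\bn\times(\bc_2-\bc_1)=\frac2m\,\ez\times\left[(\bt\cdot p)\,\bt-\frac{(k\cdot p)\,k}{k^2}\right]+\mathcal O(\beta).
\end{align}
The leading term is $\mathcal O(\sqrt\beta)$ and even in $k$. Relative to $w$, the spin part is therefore $\mathcal O(\beta^{3/2})$ in its even component and $\mathcal O(\beta^2)$ in its odd component, whereas the odd component of $w$ itself is $\mathcal O(\sqrt\beta)$. In \eq{scalar} it contributes at relative order $\beta^{3/2}$, as stated.

\end{document}
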